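\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\sigc}{\sigma_c}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\title[Radial scattering for fourth-order NLS]{A short proof of radial scattering for the focusing fourth-order nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dinh's theorem that radial $H^2$ solutions of
\[
i\partial_t u-\Delta^2u+\mu\Delta u=-|u|^\alpha u,\qquad (t,x)\in\R\times\R^N,
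\]
scatter below the ground state threshold, for all $N\ge2$, all $\mu\ge0$ and all intercritical powers $\alpha$. One argument covers every dimension. By the compactness of the radial Sobolev embedding, it suffices to test Duhamel's formula against functions with Fourier support away from the origin, and for these two integrations by parts give integrable decay in time. As a result, the Morawetz estimate is needed only in a qualitative form. The proof uses a single Strichartz pair and takes no derivative of the nonlinearity in any space-time estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This note concerns the long time behavior of solutions to
\begin{equation}\label{4NLS}
i\partial_tu-\Delta^2u+\mu\Delta u=-|u|^\alpha u,\qquad u(0)=u_0\in H^2(\R^N).
\end{equation}
We assume throughout that
\begin{equation}\label{range}
N\ge2,\qquad \mu\ge0,\qquad \frac8N<\alpha<\alpha^*:=
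\begin{cases}\frac{8}{N-4}&\text{if }N\ge5,\\ \infty&\text{if }N\le4.\end{cases}
\end{equation}
The flow preserves the mass and the energy
\[
M(u)=\|u\|_{L^2}^2,\qquad
E_\mu(u)=\frac12\|\Delta u\|_{L^2}^2+\frac\mu2\|\nabla u\|_{L^2}^2-\frac1{\alpha+2}\|u\|_{L^{\alpha+2}}^{\alpha+2}.
\]
The condition on $\alpha$ says that the scaling exponent $\gamma_c=\frac N2-\frac4\alpha$ lies strictly between $0$ and $2$. We put
\[
\sigc:=\frac{2-\gamma_c}{\gamma_c}=\frac{8-(N-4)\alpha}{N\alpha-8}.
\]
We denote by $Q$ a ground state, that is, a solution of $\Delta^2Q+Q=|Q|^\alpha Q$ which optimizes the Gagliardo--Nirenberg inequality \eqref{GN0} below.

Radial scattering below the ground state was first treated by Guo \cite{Guo}, for $\mu=0$, with the concentration-compactness and rigidity method. Dinh \cite{Dinh} proved it in the whole range \eqref{range} by adapting the approach of Dodson and Murphy \cite{DM}, which combines a scattering criterion of Tao \cite{Tao} with a virial/Morawetz estimate. The same approach was applied to inhomogeneous nonlinearities in \cite{Saanouni,CG} for $N\ge5$, and in \cite{DK}, following \cite{ADM}, for $N\ge3$. More recently, concentration-compactness has been used to weaken the symmetry assumption when $\mu=0$ \cite{KM,Komada}, and to remove it when $\alpha\ge\frac8{N-1}$ \cite{IKN}.

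Our purpose is to give a simpler proof of the main theorem of \cite{Dinh}.

\begin{theorem}[{\cite[Theorem 1.2]{Dinh}}]\label{theo-scat}
Assume \eqref{range}. Suppose that $u_0\in H^2$ is radial and that
\begin{align}
E_\mu(u_0)M(u_0)^{\sigc}&<E_0(Q)M(Q)^{\sigc},\label{cond-ener}\\
\|\Delta u_0\|_{L^2}\|u_0\|_{L^2}^{\sigc}&<\|\Delta Q\|_{L^2}\|Q\|_{L^2}^{\sigc}.\label{cond-grad}
\end{align}
Then the solution $u$ of \eqref{4NLS} is global, and there are $u_\pm\in H^2$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{-it(\Delta^2-\mu\Delta)}u_\pm\|_{H^2}=0.
\]
\end{theorem}

\begin{remark}
Apart from textbook analysis, we quote three results: the dispersive estimate \eqref{disp0}, the existence of $Q$ with its Pohozaev identity, and Strauss's inequality \eqref{Strauss}. Everything else is proved here, including the local theory and the conservation laws. The blow-up results of \cite{Dinh} are not discussed.
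\end{remark}

The main obstacle in the Dodson--Murphy approach to \eqref{4NLS} is the contribution of the distant past to Duhamel's formula. The propagator decays only like $|t|^{-N/4}$, which is not integrable at infinity for $N\le4$. In \cite{Dinh} this contribution is estimated separately for $N\ge6$, $N=5$ and $2\le N\le4$. The last case relies on the quantitative bound $\int_I\|u\|_{L^{\alpha+2}}^{\alpha+2}\,dt\lesssim|I|^{1/3}$, which requires localizing both the virial identity and the coercivity with errors of size $R^{-2}$. However, the slow decay is caused by low frequencies, and for radial solutions compactness allows us to disregard them. We keep the three steps of \cite{DM,Dinh}, but each becomes short.

\smallskip
\noindent{\bf Step 1. Scattering criterion.} A solution that is bounded in $H^2$ scatters if, for some $T$, the forward free evolution of $u(T)$ is uniformly small in $L^{\alpha+2}$. We prove convergence in $L^2$, and upgrade it to $H^2$ by comparing $u$ with its time translates. This replaces the endpoint Strichartz estimates with a gain of derivatives, and the further case distinctions, used in \cite{Dinh}.

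\smallskip
\noindent{\bf Step 2. Morawetz estimate.} The time average of $\|u(t)\|_{L^{\alpha+2}}^{\alpha+2}$ tends to zero. No rate is needed, so an explicit convex weight and weak lower semicontinuity suffice. The solution is never cut off.

\smallskip
\noindent{\bf Step 3. Energy scattering.} Since $H^2_{\rad}$ embeds compactly in $L^{\alpha+2}$, the smallness required in Step 1 follows from weak convergence to zero. This can be checked on test functions whose Fourier support avoids the origin. Against such a function, the freely evolved nonlinearity decays like $t^{-2}$ in every dimension $N\ge2$, which disposes of the distant past. Step 2 handles the recent past.

\smallskip
The individual tools are classical. The integration by parts in Step 3 is Cook's method from linear scattering theory \cite[Section XI.3]{RS}. The view of a radial nonlinearity as a decaying potential, and the use of weak limits in Duhamel's formula, go back at least to Tao \cite{Tao}; see also Liu and Soffer \cite{LS}, who apply Cook's method in this setting. Trading space derivatives for time derivatives is an idea of Kato \cite{Kato}, used in fractional form by Pecher \cite{Pecher} and, for fourth-order equations, in \cite{LZ}. The commutator form of the virial identity is taken from Boulenger and Lenzmann \cite{BL}. Our contribution is the combination in Step 3, together with the shortcuts in Steps 1 and 2.

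Section \ref{S2} contains the linear estimates, Section \ref{S3} the local theory and Step 1, and Section \ref{S4} Steps 2 and 3.

\section{Strichartz estimates}\label{S2}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $(f,g)=\int f\bar g\,dx$ and $\jap x=(1+|x|^2)^{1/2}$. Set
\[
P:=\Delta^2-\mu\Delta,\qquad \omega(\xi):=|\xi|^4+\mu|\xi|^2,\qquad U(t):=e^{-itP},\qquad F(g):=|g|^\alpha g.
\]
We use the exponents
\[
r:=\alpha+2,\qquad \beta:=\frac{N\alpha}{4r},\qquad q:=\frac2\beta,\qquad k:=\frac{\alpha}{1-\beta}.
\]
The condition $\alpha<\alpha^*$ is equivalent to $\beta<1$, and $\alpha>\frac8N$ is equivalent to $\beta r>2$. Hence $2<q<k<\infty$. We also have $H^2\subset L^r$, $L^{r'}\subset H^{-2}$, and
\begin{equation}\label{Lip}
\|F(f)-F(g)\|_{r'}\lesssim(\|f\|_r+\|g\|_r)^\alpha\|f-g\|_r.
\end{equation}
For an interval $I$, we abbreviate $X^p(I):=L^p(I,L^r)$.

Ben-Artzi, Koch and Saut \cite{BKS} proved that for $\mu\ge0$,
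\begin{equation}\label{disp0}
\|U(t)g\|_\infty\lesssim|t|^{-N/4}\|g\|_1,\qquad t\ne0.
\end{equation}
(Scaling reduces this to $\mu\in\{0,1\}$.) Interpolation with the $L^2$ isometry gives
\begin{equation}\label{disp}
\|U(t)g\|_r\lesssim|t|^{-\beta}\|g\|_{r'},\qquad t\neq 0.
\end{equation}
The following consequences are standard; the case $p=k$ follows Cazenave and Weissler \cite{CW}.

\begin{lemma}\label{lem-str}
Let $I$ be an interval containing $0$ and let $p\in\{q,k\}$. Write $a:=\|u\|_{X^k(I)}+\|v\|_{X^k(I)}$. With constants independent of $I$,
\begin{gather}
\|U(t)g\|_{X^q(\R)}\lesssim\|g\|_2,\qquad
\Big\|\int_\R U(-s)G(s)\,ds\Big\|_2\lesssim\|G\|_{L^{q'}(\R,L^{r'})},\label{str}\\
\|F(u)-F(v)\|_{L^{q'}(I,L^{r'})}\lesssim a^\alpha\|u-v\|_{X^q(I)},\label{holder}\\
\Big\|\int_0^tU(t-s)\big(F(u(s))-F(v(s))\big)ds\Big\|_{X^p(I)}\lesssim a^\alpha\|u-v\|_{X^p(I)}.\label{inho}
\end{gather}
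\end{lemma}

\begin{proof}
Define $m$ by $\frac1m=\frac1p+1-\beta=\frac1p+\frac\alpha k$. Since $\frac1p<\beta<1$, the Hardy--Littlewood--Sobolev inequality shows that convolution with $|t|^{-\beta}$ maps $L^m(\R)$ to $L^p(\R)$. For $p=q$ we have $m=q'$, so \eqref{str} follows from \eqref{disp} by the $TT^*$ argument. By \eqref{Lip} and H\"older's inequality, $\|F(u)-F(v)\|_{L^m(I,L^{r'})}\lesssim a^\alpha\|u-v\|_{X^p(I)}$. This gives \eqref{holder} and, with \eqref{disp}, also \eqref{inho}.
\end{proof}

\section{Local theory}\label{S3}

A solution of \eqref{4NLS} is a function $u\in C(I,H^2)$ satisfying Duhamel's formula
\begin{equation}\label{duhamel}
u(t)=U(t)u_0+i\int_0^tU(t-s)F(u(s))\,ds.
\end{equation}
Then $u\in C^1(I,H^{-2})$ and $i\partial_tu=Pu-F(u)$.

Let $J_n:=e^{\Delta/n}$. These operators are self-adjoint and commute with $P$ and with rotations. They are contractions of $L^r$, $L^{r'}$ and $H^2$, converge strongly to the identity in these spaces, and map each of them into every $H^s$.

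The next lemma is well known (see \cite{Pausader,Dinh}). We include a proof, by the regularization method of Ginibre and Velo \cite{GV}, to keep the paper self-contained.

\begin{lemma}[Local well-posedness]\label{lem-lwp}
For each $u_0\in H^2$, \eqref{4NLS} has a unique maximal solution. It conserves mass and energy, it is radial if $u_0$ is, and it is global if its $H^2$ norm stays bounded.
\end{lemma}

\begin{proof}
Let $\Phi(u)$ be the right side of \eqref{duhamel}. Let $\Phi_n(u)$ be the same expression with $u_0$ replaced by $J_nu_0$ and $F(u)$ by $J_nF(J_nu)$. We work in $C([-\tau,\tau],L^r)$. By \eqref{Lip}, \eqref{disp} and $\beta<1$, the maps $\Phi$ and $\Phi_n$ are $\frac12$-contractions of a common ball of radius $C\|u_0\|_{H^2}$, provided that $\tau$ is small in terms of $\|u_0\|_{H^2}$. The same estimate gives uniqueness in $C(I,L^r)$. Let $u$ and $u_n$ be the fixed points. Since $\Phi_n(u)\to\Phi(u)$, we have $u_n\to u$ in $C([-\tau,\tau],L^r)$.

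Each $u_n$ is $C^1$ in time with values in every $H^s$, and $i\partial_tu_n=Pu_n-J_nF(J_nu_n)$. Pairing with $u_n$ and with $\partial_tu_n$ shows that
\[
\|u_n\|_2^2\quad\text{and}\quad\tfrac12(Pu_n,u_n)-\tfrac1r\|J_nu_n\|_r^r
\]
are constant in time. Hence $u_n$ and $u$ are bounded in $L^\infty H^2$. By weak lower semicontinuity, $M(u(t))\le M(u_0)$ and $E_\mu(u(t))\le E_\mu(u_0)$. By uniqueness we may restart from any time, in either direction, so $M(u(t))$ and $E_\mu(u(t))$ are constant. Thus $\|u(t)\|_2^2+(Pu(t),u(t))$ is continuous. As $u$ is weakly continuous in $H^2$, it is strongly continuous. Radial symmetry follows from uniqueness, and the last claim from the dependence of $\tau$ on $\|u_0\|_{H^2}$ alone.
\end{proof}

\begin{lemma}[Small data scattering]\label{lem-small}
For every $A>0$ there is $\eps>0$ with the following property. If $u$ is a global solution with $\sup_t\|u(t)\|_{H^2}\le A$, and
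\begin{equation}\label{small}
\sup_{t\ge0}\|U(t)u(T)\|_r\le\eps
\end{equation}
for some $T$, then $U(-t)u(t)$ converges in $H^2$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
We may assume that $T=0$. Since $q<k$, \eqref{str} and \eqref{small} give
\[
\|U(t)u_0\|_{X^k([0,\infty))}\le\eta:=CA^{q/k}\eps^{1-q/k}.
\]
By \eqref{inho}, $\|u\|_{X^k(I)}\le\eta+C\|u\|_{X^k(I)}^{\alpha+1}$ for every $I=[0,S]$. For small $\eps$, continuity in $S$ yields $\|u\|_{X^k([0,\infty))}\le2\eta$.

Let $v$ be either $0$ or $u(\cdot+\tau)$ with $\tau>0$. In both cases $v$ solves the equation and $\|v\|_{X^k([0,\infty))}\le2\eta$. By \eqref{str} and \eqref{inho},
\[
\|u-v\|_{X^q(I)}\lesssim\|u_0-v(0)\|_2+\eta^\alpha\|u-v\|_{X^q(I)}.
\]
We absorb the last term, let $S\to\infty$, and use \eqref{holder} to obtain
\begin{equation}\label{stab}
\|F(u)-F(v)\|_{L^{q'}([0,\infty),L^{r'})}\lesssim\|u_0-v(0)\|_2.
\end{equation}
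For $v=0$, \eqref{stab} and \eqref{str} show that $w(t):=U(-t)u(t)$ converges in $L^2$ to some $u_+$. For $v=u(\cdot+\tau)$, they show that
\[
\|u(t+\tau)-u(t)\|_2\lesssim\|u(\tau)-u_0\|_2,\qquad t\ge0.
\]
Moreover, by \eqref{str} on $[t,t+\tau]$ and the $H^2$ bound,
\[
\|u(t+\tau)-U(\tau)u(t)\|_2\lesssim_A\min\{\tau^{1/q'},1\}.
\]
Using this last bound at time $t$ and at time $0$, we get for all $t\ge0$
\begin{equation}\label{major}
\|(U(\tau)-1)w(t)\|_2=\|(U(\tau)-1)u(t)\|_2\lesssim_A\|(U(\tau)-1)u_0\|_2+\min\{\tau^{1/q'},1\}.
\end{equation}
Letting $t\to\infty$ gives the same bound for $u_+$. On the other hand, by Plancherel's theorem, every $g\in L^2$ satisfies
\begin{equation}\label{planch}
\int_0^\infty\|(U(\tau)-1)g\|_2^2\,\frac{d\tau}{\tau^2}=\pi\int\omega(\xi)|\hat g(\xi)|^2\,d\xi.
\end{equation}
Since $u_0\in H^2$ and $q'<2$, the right side of \eqref{major} belongs to $L^2(d\tau/\tau^2)$. Apply \eqref{planch} to $g=w(t)-u_+$, which tends to $0$ in $L^2$. By dominated convergence, both sides tend to $0$. Therefore $u_+\in H^2$ and $w(t)\to u_+$ in $H^2$.
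\end{proof}

\section{Energy scattering}\label{S4}

From now on $u_0\neq0$ satisfies the hypotheses of Theorem \ref{theo-scat}, and $u$ is the corresponding radial solution.

\subsection{Variational analysis}

The best constant in
\begin{equation}\label{GN0}
\|g\|_r^r\le C\|\Delta g\|_2^{\frac{N\alpha}4}\|g\|_2^{\frac{8-(N-4)\alpha}4},\qquad g\in H^2,
\end{equation}
is attained at $Q$, and $Q$ satisfies the Pohozaev identity $\|\Delta Q\|_2^2=\beta\|Q\|_r^r$; see \cite[Appendix]{BL}. Put
\[
\nu:=\beta r-2=\frac{N\alpha-8}4>0,\qquad Y:=\|\Delta Q\|_2\|Q\|_2^{\sigc},\qquad y(g):=Y^{-1}\|\Delta g\|_2\|g\|_2^{\sigc}.
\]
The sharp form of \eqref{GN0} then reads
\begin{equation}\label{GN}
\beta\|g\|_r^r\le y(g)^\nu\|\Delta g\|_2^2,\qquad g\in H^2.
\end{equation}
We recall the usual trapping argument.

\begin{lemma}\label{lem-trap}
The solution $u$ is global, $A:=\sup_t\|u(t)\|_{H^2}$ is finite, and there is $y_0\in(0,1)$ such that $y(u(t))<y_0$ for all $t$.
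\end{lemma}

\begin{proof}
Let $h(y):=\frac{y^2}2-\frac{y^{2+\nu}}{2+\nu}$. By \eqref{GN} and $\mu\ge0$,
\[
E_\mu(g)M(g)^{\sigc}\ge Y^2h(y(g)),\qquad\text{while}\qquad E_0(Q)M(Q)^{\sigc}=Y^2h(1).
\]
By \eqref{cond-ener} and \eqref{cond-grad}, we can pick $y_0\in(y(u_0),1)$ with $Y^2h(y_0)>E_\mu(u_0)M(u_0)^{\sigc}$. The conservation laws prevent the continuous function $y(u(t))$ from taking the value $y_0$, so it stays below $y_0$. This bounds $u$ in $H^2$, and Lemma \ref{lem-lwp} applies.
\end{proof}

Below, implicit constants may depend on $A$.

\subsection{Morawetz estimate}

We need three facts about radial functions $g\in H^2_{\rad}$. The first is Strauss's inequality \cite{Strauss},
\begin{equation}\label{Strauss}
|g(x)|\lesssim|x|^{-\frac{N-1}2}\|g\|_{H^1}.
\end{equation}
The second is that the embedding $H^2_{\rad}\subset L^r$ is compact, which follows from \eqref{Strauss} and Rellich's theorem. The third, used only to justify the virial computation, is
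\begin{equation}\label{xgrad}
\big\|\min\{|x|,1\}\nabla g\big\|_r\lesssim\|g\|_{H^2}.
\end{equation}
Indeed, the divergence theorem on the ball of radius $|x|$ gives $|\nabla g(x)|\lesssim|x|^{1-N/2}\|\Delta g\|_2$. On $\{|x|<1\}$ we use that $|x|^{2-N/2}\in L^r$, because $\alpha<\alpha^*$. On $\{|x|>1\}$ we use that $\nabla g\in L^2\cap L^\infty$.

For $R\ge1$, let $\varphi_R(x):=R^2\jap{x/R}$. Its Hessian has the eigenvalues $\jap{x/R}^{-1}$ and $\jap{x/R}^{-3}$, and
\begin{equation}\label{weight}
|\nabla\varphi_R|\le\min\{|x|,R\},\qquad
\jap{x/R}^{-3}\,\mathrm{Id}\le\nabla^2\varphi_R\le\mathrm{Id},\qquad
|\nabla^3\varphi_R|+|\nabla^4\varphi_R|\lesssim R^{-1}.
\end{equation}
Define
\[
K_R(g):=\int\jap{x/R}^{-3}|\nabla^2g|^2\,dx-\beta\|g\|_r^r,\qquad\text{where }|\nabla^2g|^2=\sum_{j,l}|\partial_j\partial_lg|^2.
\]

\begin{lemma}[Virial inequality]\label{lem-virial}
There is $C>0$ such that for all $T>0$ and $R\ge1$,
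\[
\int_0^TK_R(u(t))\,dt\le C\Big(R+\frac TR\Big).
\]
\end{lemma}

\begin{proof}
The operator $D:=\nabla\varphi_R\cdot\nabla+\frac12\Delta\varphi_R$ is skew-symmetric, and by \eqref{xgrad} it is bounded from $H^2_{\rad}$ to $L^r$. For $g\in H^4$, \eqref{weight} gives
\[
[\partial_j\partial_l,D]g=\nabla\partial_j\varphi_R\cdot\nabla\partial_lg+\nabla\partial_l\varphi_R\cdot\nabla\partial_jg+O\big(R^{-1}(|g|+|\nabla g|)\big)
\]
and $[\partial_j,D]g=\nabla\partial_j\varphi_R\cdot\nabla g+O(R^{-1}|g|)$. By skew-symmetry, \eqref{weight} and $\mu\ge0$,
\begin{equation}\label{lin}
\begin{aligned}
\rea(Dg,Pg)&=\sum_{j,l}\rea\big([\partial_j\partial_l,D]g,\partial_j\partial_lg\big)+\mu\sum_j\rea\big([\partial_j,D]g,\partial_jg\big)\\
&\ge2\int\jap{x/R}^{-3}|\nabla^2g|^2\,dx-CR^{-1}\|g\|_{H^2}^2.
\end{aligned}
\end{equation}
For $g\in H^2_{\rad}$, an integration by parts (for $g\in C_c^\infty$, and then by density) gives
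\begin{equation}\label{nonlin}
\rea(Dg,F(g))=\Big(\frac12-\frac1r\Big)\int\Delta\varphi_R\,|g|^r\,dx\le2\beta\|g\|_r^r.
\end{equation}
The smooth function $v_n:=J_nu$ solves $i\partial_tv_n=Pv_n-J_nF(u)$, so
\[
\frac d{dt}\ima(Dv_n,v_n)=2\rea\big(Dv_n,\,Pv_n-J_nF(u)\big),\qquad|\ima(Dv_n,v_n)|\lesssim R.
\]
Integrate over $[0,T]$, apply \eqref{lin}, and let $n\to\infty$. We have $v_n\to u$ in $H^2$, $Dv_n\to Du$ in $L^r$ and $J_nF(u)\to F(u)$ in $L^{r'}$, pointwise and boundedly in $t$. The claim now follows from \eqref{nonlin}.
\end{proof}

\begin{proposition}\label{prop-mora}
We have $\displaystyle\lim_{T\to\infty}\frac1T\int_0^T\|u(t)\|_r^r\,dt=0$.
\end{proposition}

\begin{proof}
Let $c:=\beta(y_0^{-\nu}-1)>0$. We claim that
\begin{equation}\label{coer}
\liminf_{R\to\infty}\ \inf_{t}\big(K_R(u(t))-c\|u(t)\|_r^r\big)\ge0.
\end{equation}
Take any $R_n\to\infty$ and any times $t_n$. Along a subsequence, $u(t_n)$ converges to some $g$, weakly in $H^2$ and strongly in $L^r$. Then $y(g)\le y_0$, and $\jap{x/R_n}^{-3/2}\nabla^2u(t_n)\rightharpoonup\nabla^2g$ in $L^2$. Since $\|\nabla^2g\|_2=\|\Delta g\|_2$, weak lower semicontinuity and \eqref{GN} give
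\[
\liminf_{n\to\infty}\big(K_{R_n}(u(t_n))-c\|u(t_n)\|_r^r\big)\ge\|\Delta g\|_2^2-\beta y_0^{-\nu}\|g\|_r^r\ge0.
\]
This proves \eqref{coer}. Combining it with Lemma \ref{lem-virial}, we find
\[
\frac cT\int_0^T\|u(t)\|_r^r\,dt\le\frac{CR}T+\delta(R),
\]
where $\delta(R)\to0$ as $R\to\infty$. Let $T\to\infty$, and then $R\to\infty$.
\end{proof}

\subsection{Energy scattering}

The following estimate takes the place of integrable dispersive decay.

\begin{lemma}\label{lem-cook}
Let $\hat\psi\in C_c^\infty(\R^N\setminus\{0\})$. For every radial $g$ with $\|g\|_{H^2}\le A$ and every $t>0$,
\[
|(U(t)F(g),\psi)|\lesssim_\psi\min\{\|g\|_r^{r-1},\,t^{-2}\}.
\]
\end{lemma}

\begin{proof}
The first bound follows from H\"older's inequality, since $\|U(-t)\psi\|_r\lesssim\|\psi\|_{H^2}$.

For the second, note that $(N-1)\alpha>\frac{8(N-1)}N\ge4$. By \eqref{Strauss}, $|x|^2|F(g)|\lesssim|g|$ for $|x|\ge1$. On the unit ball, $F(g)$ is bounded in $L^{r'}$, and hence in $L^1$. Thus $\jap x^2F(g)$ is bounded in $L^1+L^2$. It follows that $\widehat{F(g)}$ and its derivatives of order at most two are bounded in $L^\infty+L^2$, and so in $L^1$ on compact sets. Now
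\[
(U(t)F(g),\psi)=\int e^{-it\omega}\,\widehat{F(g)}\,\overline{\hat\psi}\,d\xi,\qquad
e^{-it\omega}=\frac it\,\frac{\nabla\omega}{|\nabla\omega|^2}\cdot\nabla e^{-it\omega},
\]
and $\nabla\omega=(4|\xi|^2+2\mu)\xi$ does not vanish on the support of $\hat\psi$. Two integrations by parts give the bound $t^{-2}$.
\end{proof}

\begin{proposition}\label{prop-scat}
There are times $T_n\to\infty$ such that $\sup_{t\ge0}\|U(t)u(T_n)\|_r\to0$.
\end{proposition}

\begin{proof}
For each $n\ge1$ there is $T_n\ge n$ with
\begin{equation}\label{window}
\int_{T_n-n}^{T_n}\|u(t)\|_r^r\,dt\le\frac1n.
\end{equation}
Otherwise the average of $\|u\|_r^r$ over $[0,jn]$ would exceed $n^{-2}$ for every integer $j\ge1$, contrary to Proposition \ref{prop-mora}.

Let $t_n\ge0$ be arbitrary and set $g_n:=U(t_n)u(T_n)$. We must show that $g_n\to0$ in $L^r$. The sequence $(g_n)$ is bounded in $H^2_{\rad}$, so by compactness it suffices to show that $g_n\rightharpoonup0$. By density, it is enough to prove that $(g_n,\psi)\to0$ whenever $\hat\psi\in C_c^\infty(\R^N\setminus\{0\})$. By \eqref{duhamel},
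\[
(g_n,\psi)=\big(U(t_n+T_n)u_0,\psi\big)+i\int_0^{T_n}\big(U(t_n+s)F(u(T_n-s)),\psi\big)\,ds.
\]
The first term tends to zero, by \eqref{disp} and approximation of $u_0$ in $L^2$ by Schwartz functions. Fix $L>0$ and let $n\ge L$. By Lemma \ref{lem-cook}, H\"older's inequality and \eqref{window}, the integral is bounded by a constant, depending only on $\psi$ and $A$, times
\[
\int_0^L\|u(T_n-s)\|_r^{r-1}\,ds+\int_L^\infty\frac{ds}{s^2}\le L^{1/r}n^{-1/r'}+\frac1L.
\]
Letting $n\to\infty$, and then $L\to\infty$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-scat}]
By Lemma \ref{lem-trap}, $u$ is global and bounded in $H^2$. By Proposition \ref{prop-scat}, \eqref{small} holds with $T=T_n$ for large $n$. Lemma \ref{lem-small} then gives $u_+\in H^2$ with
\[
\|u(t)-U(t)u_+\|_{H^2}=\|U(-t)u(t)-u_+\|_{H^2}\to0\qquad\text{as }t\to+\infty.
\]
For negative times, apply this to the solution $\bar u(-t)$, whose initial datum $\bar u_0$ satisfies the same hypotheses.
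\end{proof}

\end{document}
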